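\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\X}{\mathcal X}
\newcommand{\U}{\mathcal U}
\newcommand{\map}{\mathcal S}
\newcommand{\PP}{\mathsf P}
\newcommand{\QQ}{\mathsf Q}
\newcommand{\E}{\mathsf E}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\bbR}{\mathbb R}
\newcommand{\KG}{K_{\mathrm G}}
\DeclareMathOperator{\EVaR}{EV@R}

\title{Sharp Wasserstein Sensitivity of Uncertainty Propagation\\ for Gaussian Inputs}
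\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Known sensitivity estimates for locally H\"older forward maps bound the $p$-Wasserstein distance of the outputs by a higher-order Wasserstein distance of the inputs.
We show that for Gaussian inputs on an arbitrary separable Banach space the $1$-Wasserstein distance suffices, for every $p$, under an integrability condition which is optimal for locally Lipschitz maps.
The result rests on the inequality $d_q\le \KG\sqrt{q/p}\,d_p$, $1\le p\le q<\infty$, which we prove for the Wasserstein distances of any two Gaussian measures, with an absolute constant $\KG$.
We deduce it from a more general fact: a log-concave measure can be coupled with any other measure so that all convex transport costs are minimized simultaneously, up to an absolute dilation factor.
As applications we obtain Lipschitz sensitivity without loss of order for lognormal diffusion, and corresponding bounds for coherent risk functionals.
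\end{abstract}

\section{Introduction}

In forward uncertainty quantification a probability law $\PP$ on the data of a differential equation is pushed through the solution operator $\map$.
The law is usually estimated or postulated, so one needs to know how far the output $\map_*\PP$ moves when $\PP$ is replaced by a nearby law $\QQ$.
A typical case is that of two Gaussian random field models with different means and covariances.
Such models are often mutually singular, which makes the Wasserstein distances $d_p$ a natural means of comparing them.

Ernst, Pichler and Sprungk \cite[Theorem~3.5]{EPS} proved that
\begin{equation}\label{eq:EPS}
 d_p(\map_*\PP,\map_*\QQ)\le 2C^{1/(2p)}\,d_{2\beta p}(\PP,\QQ)^\beta
\end{equation}
if $\map$ is locally $\beta$-H\"older and the $2p$-th moment of its local H\"older constant is at most $C$ under both measures.
For their principal application, lognormal diffusion with Mat\'ern covariance, they lower the order on the right to $p+\varepsilon$, with a constant that diverges as $\varepsilon\to0$ \cite[Corollary~3.10 and Remark~3.11]{EPS}.
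The loss of order comes from H\"older's inequality.
A similar loss occurs in the more recent stability bounds of Helin, Marzouk and Rojo-Garcia \cite{HMR} for Bayesian experimental design.
For general input measures the order in \eqref{eq:EPS} cannot be lowered (Example~\ref{ex:nonGauss}).

Our main result (Theorem~\ref{thm:main}) states that for Gaussian $\PP$ and $\QQ$
\begin{equation}\label{eq:intro}
 d_p(\map_*\PP,\map_*\QQ)\le \mathrm{const}\cdot d_1(\PP,\QQ)^\beta\qquad\text{for every }p\in[1,\infty).
\end{equation}
The local H\"older constant need only belong to $L^p\log^{\beta p/2}L$ instead of $L^{2p}$.
For $\beta=1$ neither the order $1$ nor the power of the logarithm can be reduced (Example~\ref{ex:sharp}).
The proof is based on two results about optimal transport in separable Banach spaces:
\begin{enumerate}
\item If $\PP$ is log-concave and $\QQ$ has a finite first moment, then one coupling is optimal up to an absolute factor for all orders $p$, and indeed for all convex costs (Theorem~\ref{thm:universal}).
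\item If $\PP$ and $\QQ$ are Gaussian, then $d_q(\PP,\QQ)\le\KG\sqrt{q/p}\,d_p(\PP,\QQ)$ for $1\le p\le q<\infty$. Moreover, under a suitable coupling the distance is subgaussian at the scale $d_1(\PP,\QQ)$ (Theorem~\ref{thm:Gauss}).
\end{enumerate}

We briefly describe the earlier work closest to these two statements.
On the real line, (i) is the classical optimality of the monotone coupling.
For $\QQ=\delta_0$, (ii) is the equivalence of the moments of a Gaussian norm, which goes back to Fernique \cite{Fernique}; see Ledoux and Talagrand \cite[Chapter~3]{LT}.
In a Hilbert space $d_2$ is attained by a jointly Gaussian coupling (cf.\ Gelbrich \cite{Gelbrich}), and so (ii) for $p\ge2$ reduces to that classical result.
The diffusion problem, however, calls for the supremum norm.
There no such reduction is possible, since all jointly Gaussian couplings can be suboptimal by an arbitrarily large factor (Proposition~\ref{prop:joint}).
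To our knowledge, (i) and (ii) are new for general norms, and the bounds of \cite{EPS} were the best available in the setting of \eqref{eq:intro}.

The proof of (i) uses several known ideas.
These are the displacement convexity of McCann \cite{McCann}, the comparison of Wasserstein distances with dual Sobolev norms by Loeper \cite{Loeper} and Peyre \cite{Peyre}, Hopf--Lax interpolation of dual potentials as in Kuwada \cite{Kuwada}, and the $K$-divisibility principle of Brudnyi and Krugljak \cite{BK} (cf.\ Cwikel \cite{Cwikel}).
We connect them through a dimension-free Lipschitz truncation in $W^{1,1}$, valid for all norms and log-concave weights (Lemma~\ref{lem:trunc}).
Dimension-free Lipschitz approximations in Gaussian spaces were obtained earlier, with semigroup methods, by Ambrosio, Bru\`e and Trevisan \cite{ABT} for gradients in $L^p$, $p>1$, and by Shaposhnikov \cite{Shap} for gradients in $L\log L$.

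\paragraph{Outline of the paper}
Section~\ref{sec:setting} fixes the setting and the model problem.
Section~\ref{sec:sens} contains the coupling theorems, the main estimate and its application to lognormal diffusion.
Risk functionals are treated in Section~\ref{sec:risk}, and Section~\ref{sec:summary} gives a summary.
Appendix~\ref{app:universal} proves Theorem~\ref{thm:universal}, and Appendix~\ref{app:joint} deals with jointly Gaussian couplings.

\section{Forward Maps With Random Data}\label{sec:setting}

Throughout, the data space $(\X,\|\cdot\|)$ is a separable real Banach space and the solution space $(\U,d_\U)$ is a metric space.

\subsection{Continuity of the Forward Map}

We work under the same continuity hypothesis as \cite{EPS}.

\begin{assumption}\label{ass:loc}
There are $\beta\in(0,1]$, $x_0\in\X$ and a nondecreasing function $C_\map\colon[0,\infty)\to[0,\infty)$ such that $\map\colon\X\to\U$ satisfies
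\[
 d_\U\big(\map(x),\map(y)\big)\le \max\{L(x),L(y)\}\,\|x-y\|^\beta,\qquad L(x):=C_\map(\|x-x_0\|),
\]
for all $x,y\in\X$.
\end{assumption}

\paragraph{Elliptic diffusion problem}
Let $D\subset\bbR^d$ be a bounded Lipschitz domain.
For $g\in C(\overline D)$ and $f\in L^2(D)$ let $u=\map(g,f)\in\U:=H^1_0(D)$ be the weak solution of
\begin{equation}\label{eq:BVP}\tag{BVP}
 -\nabla\cdot(\e^{g}\nabla u)=f\ \text{ in }D,\qquad u=0\ \text{ on }\partial D.
\end{equation}
Applying \cite[Proposition~2.3]{EPS} to one argument at a time gives
\begin{equation}\label{eq:BVPlip}
 \|\map(g_1,f_1)-\map(g_2,f_2)\|_{H^1_0}
 \le c_D\,\e^{3\max_i\|g_i\|_\infty}\big(\|f_1\|_{L^2}\|g_1-g_2\|_\infty+\|f_1-f_2\|_{L^2}\big),
\end{equation}
where $c_D$ depends only on $D$.
Hence Assumption~\ref{ass:loc} holds on $\X=C(\overline D)\times L^2(D)$, equipped with the sum norm, for $\beta=1$, $x_0=0$ and $C_\map(r)=c_D(1+r)\e^{3r}$.

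\subsection{Input Measures and Couplings}

We write $\mathcal P_p(\X)$ for the Borel probability measures with finite $p$-th moment and $\Pi(\PP,\QQ)$ for the set of couplings of $\PP$ and $\QQ$.
With $R(x,y):=\|x-y\|$, the Wasserstein distance is
\[
 d_p(\PP,\QQ):=\inf_{\pi\in\Pi(\PP,\QQ)}\E_\pi[R^p]^{1/p},
\]
and it is defined analogously on $\U$.
We also need the least expected excess of the distance over a threshold,
\begin{equation}\label{eq:Theta}
 \Theta_{\PP,\QQ}(s):=\inf_{\pi\in\Pi(\PP,\QQ)}\E_\pi\big[(R-s)_+\big],\qquad s\ge0.
\end{equation}
Kantorovich duality and the gluing of couplings along a common marginal are used freely; see Villani \cite[Chapters~1 and~5]{Villani}.

A probability measure on $\X$ is \emph{log-concave} if each of its images under a continuous linear map into $\bbR^n$, $n\in\mathbb N$, has a log-concave density on some affine subspace.
Gaussian measures, which we allow to be noncentered and degenerate, are log-concave and have finite moments of all orders.

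\section{Sensitivity for Gaussian Input Measures}\label{sec:sens}

We first compare the Wasserstein distances of the inputs with one another, and then pass to the outputs.

\subsection{One Coupling for All Orders}

A coupling which is optimal for one order may be poor for another.
If one marginal is log-concave, all orders can nevertheless be served at once.

\begin{theorem}[Simultaneously near-optimal coupling]\label{thm:universal}
Let $\PP,\QQ\in\mathcal P_1(\X)$, let $\PP$ be log-concave, and set $K:=1261$.
There exists $\pi^*\in\Pi(\PP,\QQ)$ such that
\begin{equation}\label{eq:universal}
 \E_{\pi^*}\big[\Phi(R/K)\big]\le\inf_{\pi\in\Pi(\PP,\QQ)}\E_\pi\big[\Phi(R)\big]
\end{equation}
for every nondecreasing convex $\Phi\colon[0,\infty)\to[0,\infty)$.
In particular, $\E_{\pi^*}[R^p]^{1/p}\le K\,d_p(\PP,\QQ)$ for all $p\ge1$.
\end{theorem}

The proof is given in Appendix~\ref{app:universal}.
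Following Fernique's idea, we now use the stability of Gaussian laws under normalized sums.
It turns $\pi^*$ into competitors against which $\pi^*$ itself can be tested.

\begin{theorem}[Equivalence of Wasserstein distances for Gaussian measures]\label{thm:Gauss}
There is an absolute constant $\KG$ with the following property.
Any two Gaussian measures $\PP\ne\QQ$ on $\X$ have a coupling $\pi^*$ such that
\begin{equation}\label{eq:Kahane}
 d_q(\PP,\QQ)\le\E_{\pi^*}[R^q]^{1/q}\le\KG\sqrt{q/p}\;d_p(\PP,\QQ)\qquad\text{for all }1\le p\le q<\infty
\end{equation}
and
\begin{equation}\label{eq:psi2}
 \E_{\pi^*}\big[\exp(\xi^2)\big]\le2,\qquad\text{where }\ \xi:=\frac{R}{\KG\,d_1(\PP,\QQ)}.
\end{equation}
\end{theorem}

\begin{proof}
Suppose first that $\PP$ and $\QQ$ are centered, and take $\pi^*$ from Theorem~\ref{thm:universal}.
The function $m(s):=\E_{\pi^*}[R^s]^{1/s}$, $s>0$, is finite, positive, continuous and nondecreasing.
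Below, $K_1,K_2,K_3$ denote absolute constants.

Let $(X_i,Y_i)$, $i=1,\dots,N$, be independent with law $\pi^*$.
Let $R_{(1)}\ge\dots\ge R_{(N)}$ be the ordered values of $R_i:=\|X_i-Y_i\|$.
Since $R_{(j)}^q\le\sum_{|I|=j}\prod_{i\in I}R_i^{q/j}$, we have $\E[R_{(j)}^q]\le\binom Nj m(q/j)^q$.
The law of $N^{-1/2}\sum_i(X_i,Y_i)$ is again a coupling of $\PP$ and $\QQ$.
Theorem~\ref{thm:universal} and the triangle inequality therefore give, for all $q\ge1$ and $N\in\mathbb N$,
\begin{equation}\label{eq:rec}
 m(q)\le K\,d_q(\PP,\QQ)\le\frac K{\sqrt N}\sum_{j=1}^N\binom Nj^{1/q}m(q/j).
\end{equation}

We first show that $m$ is doubling.
For $q\ge4$ and $N=(2K)^4$, the term $j=1$ contributes at most $m(q)/2$ to the right-hand side of \eqref{eq:rec}.
Hence $m(q)\le K_1m(q/2)$ for $q\ge4$.
H\"older's inequality $m(2)\le m(1)^{1/3}m(4)^{2/3}$ then yields $m(2)\le K_1^2m(1)$ and $m(4)\le K_1^3m(1)$.
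Consequently,
\begin{equation}\label{eq:doubling}
 m(2s)\le K_1^3\,m(s)\qquad\text{for all }s\ge1.
\end{equation}

Now fix $p\ge1$ and set $A(q):=\max_{p\le s\le q}s^{-3/4}m(s)$ for $q\ge p$.
Choose $N=\lfloor q/p\rfloor$ in \eqref{eq:rec}.
Then $\binom Nj^{1/q}\le2$ and $q/j\in[p,q]$ for all $j\le N$.
As $\sum_{j\le N}j^{-3/4}\le4N^{1/4}$, we obtain
\begin{equation}\label{eq:A}
 q^{-3/4}m(q)\le 8K\lfloor q/p\rfloor^{-1/4}A(q).
\end{equation}
Let $s$ attain the maximum in $A(q)$, so that $A(q)=A(s)=s^{-3/4}m(s)$.
Applying \eqref{eq:A} with $s$ in place of $q$ shows that $\lfloor s/p\rfloor\le(8K)^4$.
Thus $A(q)\le K_2\,p^{-3/4}m(p)$ by \eqref{eq:doubling}.
Inserting this into \eqref{eq:A}, and using $\lfloor q/p\rfloor\ge q/(2p)$ and $m(p)\le Kd_p(\PP,\QQ)$, we arrive at
\[
 m(q)\le K_3\sqrt{q/p}\;d_p(\PP,\QQ).
\]

In the general case the means of $\PP$ and $\QQ$ are at distance at most $d_1(\PP,\QQ)$, by Jensen's inequality.
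The centered measures are therefore at $d_p$-distance at most $2d_p(\PP,\QQ)$.
We couple them as above, or diagonally if they coincide, and add the means back.
This proves \eqref{eq:Kahane} with constant $2K_3+1$.
Finally, expand the exponential and use \eqref{eq:Kahane} with $p=1$ and $q=2j$, together with $j^j\le\e^jj!$.
This gives \eqref{eq:psi2} for $\KG:=2\sqrt{\e}\,(2K_3+1)$.
\end{proof}

\subsection{Sensitivity for Locally H\"older Forward Maps}

The subgaussian bound \eqref{eq:psi2} takes the place of the Cauchy--Schwarz step behind \eqref{eq:EPS}.

\begin{theorem}[H\"older continuity with respect to the $1$-Wasserstein distance]\label{thm:main}
Let $\map$ satisfy Assumption~\ref{ass:loc}, let $p\in[1,\infty)$, and let $\PP,\QQ$ be Gaussian measures on $\X$ with
\begin{equation}\label{eq:LlogL}
 \int L^p\log^{\beta p/2}(\e+L)\dd\PP\le C
 \quad\text{and}\quad
 \int L^p\log^{\beta p/2}(\e+L)\dd\QQ\le C
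\end{equation}
for some $C<\infty$.
Then $\map_*\PP,\map_*\QQ\in\mathcal P_p(\U)$ and
\begin{equation}\label{eq:main}
 d_p(\map_*\PP,\map_*\QQ)\le(2C+2)^{1/p}\Big(\KG\sqrt{2p}\;d_1(\PP,\QQ)\Big)^\beta .
\end{equation}
\end{theorem}

\begin{proof}
For all numbers $l,z\ge0$ we have
\begin{equation}\label{eq:Young}
 l^pz^{\beta p}\le(2p)^{\beta p/2}\big(l^p\log^{\beta p/2}(\e+l)+\e^{z^2}\big).
\end{equation}
This is clear if $z^2\le2p\log(\e+l)$.
Otherwise $l^p\le\e^{z^2/2}$, and we use $(z^2/(2p))^{\beta p/2}\le\e^{z^2/2}$.

We may assume $\PP\neq\QQ$.
Let $(X,Y)$ have the law $\pi^*$ of Theorem~\ref{thm:Gauss}, and apply \eqref{eq:Young} with $l=\max\{L(X),L(Y)\}$ and $z=\xi$.
By Assumption~\ref{ass:loc}, \eqref{eq:LlogL} and \eqref{eq:psi2},
\begin{equation}\label{eq:strong}
 \E\big[d_\U(\map(X),\map(Y))^p\big]\le\big(\KG\sqrt{2p}\;d_1(\PP,\QQ)\big)^{\beta p}(2C+2),
\end{equation}
which implies \eqref{eq:main}.
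The same estimate with $\delta_{x_0}$ as one of the two measures shows that the pushforwards have finite $p$-th moments.
\end{proof}

The integrand in \eqref{eq:LlogL} is at most $(1+L)^{2p}$.
Hence the theorem covers all Gaussian inputs to which \eqref{eq:EPS} applies.
The following examples show in what sense it is best possible.
In all of them $\X=\U=\bbR$ and $\beta=1$, and distances of order at least one are attained by the monotone coupling.

\begin{example}[Optimality for Gaussian inputs]\label{ex:sharp}
Let $X\sim\PP=\mathcal N(0,1)$.
\begin{enumerate}
\item For $\QQ=\delta_0$ the distance $d_q(\PP,\QQ)$ is comparable to $\sqrt q$.
So the factor $\sqrt{q/p}$ in \eqref{eq:Kahane} and the factor $\sqrt p$ in \eqref{eq:main} have the correct order.
\item For $\QQ=\mathcal N(\varepsilon,1)$ we have $d_1(\PP,\QQ)=\varepsilon$.
A coupling which leaves the common mass in place has $\E[R^r]^{1/r}=O(\varepsilon^{1/r})$.
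Thus $d_1$ in \eqref{eq:main} cannot be replaced by $d_r$ with $r<1$, even for the identity map.
\item Let $C_\map(r)^p=\e^{r^2/2}(p+1+r^2)^{-(p+1)/2}$, which is nondecreasing, and let $\map'(x)=C_\map(|x|)$.
For $\QQ_\varepsilon=\mathcal N(0,(1-\varepsilon)^2)$, $0<\varepsilon<1$, condition \eqref{eq:LlogL} holds uniformly in $\varepsilon$ if the exponent $p/2$ is replaced by any smaller nonnegative number.
However, $d_1(\PP,\QQ_\varepsilon)\le\varepsilon$, whereas Fatou's lemma gives
\[
 \liminf_{\varepsilon\to0}\varepsilon^{-p}\,d_p(\map_*\PP,\map_*\QQ_\varepsilon)^p\ge\E\big[|X|^pC_\map(|X|)^p\big]=\infty.
\]
\end{enumerate}
\end{example}

\begin{example}[Non-Gaussian inputs]\label{ex:nonGauss}
Let $\map=\exp$ and $C_\map(r)=\e^r$.
\begin{enumerate}
\item For $b>1$ put $\varepsilon=\e^{-2pb}$, $\PP=(1-\varepsilon)\delta_0+\varepsilon\delta_b$ and $\QQ=(1-\varepsilon)\delta_0+\varepsilon\delta_{b-1}$.
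Then \eqref{eq:EPS} applies with $C=2$.
We have $d_p(\map_*\PP,\map_*\QQ)=(1-\e^{-1})\varepsilon^{1/(2p)}$ and $d_r(\PP,\QQ)=\varepsilon^{1/r}$ for $r\ge1$.
So for general inputs no order $r<2p$ can be used in \eqref{eq:EPS}.
\item If $X\sim\PP=\mathcal N(0,1)$ and $\QQ$ is the law of $\min\{X,b\}$, then $d_p(\map_*\PP,\map_*\QQ)\ge\e^b\,d_p(\PP,\QQ)$.
Letting $b\to\infty$ shows that one Gaussian input is not enough in Theorem~\ref{thm:main}.
\item Let $\PP$ and $\QQ$ be the laws of $U_1$ and $U_1+\varepsilon U_2$, where $U_1,U_2$ are independent and uniform on $[-1,1]$ and $0<\varepsilon<1$.
Their distribution functions differ by at most $\varepsilon/2$, and only within distance $\varepsilon$ of $\pm1$.
Hence $d_1(\PP,\QQ)\le2\varepsilon^2$.
On the other hand, $\QQ((1+\varepsilon/2,\infty))\ge\varepsilon/64$ gives $d_q(\PP,\QQ)\ge\frac\varepsilon2(\varepsilon/64)^{1/q}$.
So \eqref{eq:Kahane} does not extend to pairs of log-concave measures.
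\end{enumerate}
\end{example}

\paragraph{The elliptic problem \eqref{eq:BVP} with lognormal coefficient}
Let $X$ be Gaussian with $\E\|X\|\le r$.
Every linear functional of norm one then has variance at most $\pi r^2/2$.
Gaussian concentration states that $\E\,\e^{t(\|X\|-\E\|X\|)}\le\e^{t^2\sigma^2/2}$, where $\sigma^2$ is the supremum of these variances (cf.\ \cite[Section~5.4]{BLM}).
Therefore
\begin{equation}\label{eq:expmom}
 \E\,\e^{t\|X\|}\le\e^{tr+t^2r^2},\qquad t\ge0.
\end{equation}

\begin{corollary}[Elliptic problem, no loss of order]\label{cor:lognormal}
Let $\map$ be the solution operator of \eqref{eq:BVP} and let $p\in[1,\infty)$.
\begin{enumerate}
\item If $(g,f)$ is jointly Gaussian with $\E\|(g,f)\|\le r$ under both $\PP$ and $\QQ$, then
\[
 d_p(\map_*\PP,\map_*\QQ)\le C(p,r,D)\,d_1(\PP,\QQ).
\]
\item Let $\PP=\PP_g\otimes\PP_f$ and $\QQ=\QQ_g\otimes\QQ_f$, where $\PP_g,\QQ_g$ are Gaussian with $\E\|g\|_\infty\le r_g$, and $\PP_f,\QQ_f$ are arbitrary with $\E[\|f\|_{L^2}^p]\le r_f^p$. Then
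\[
 d_p(\map_*\PP,\map_*\QQ)\le2c_D\,\e^{3r_g+18pr_g^2}\Big(\KG\sqrt{2p}\;r_f\,d_1(\PP_g,\QQ_g)+d_p(\PP_f,\QQ_f)\Big).
\]
In particular, $d_p(\map_*\PP,\map_*\QQ)\le C(p,r_g,r_f,D)\,d_p(\PP,\QQ)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) follows from Theorem~\ref{thm:main} and \eqref{eq:expmom}.
For (ii), couple $(g_1,g_2)$ by Theorem~\ref{thm:Gauss} (diagonally if $\PP_g=\QQ_g$).
Independently, couple $(f_1,f_2)$ optimally for $d_p$.
By \eqref{eq:expmom}, the exponential factor in \eqref{eq:BVPlip} has $L^{2p}$-norm at most $2\e^{3r_g+18pr_g^2}$.
By \eqref{eq:Kahane}, $\|g_1-g_2\|_\infty$ has $L^{2p}$-norm at most $\KG\sqrt{2p}\,d_1(\PP_g,\QQ_g)$.
Now take $L^p$-norms in \eqref{eq:BVPlip}, using independence and the Cauchy--Schwarz inequality.
The last claim holds because the two coordinate projections are $1$-Lipschitz.
\end{proof}

This reaches the endpoint $\varepsilon=0$ of \cite[Remark~3.11]{EPS}, and for the deterministic source term considered there it lowers the order all the way to $1$.
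No particular form of the covariance is required.

\section{Sensitivity of Risk Functionals}\label{sec:risk}

Let $\rho$ be a law-invariant coherent risk functional on an atomless probability space; see \cite[Section~4]{EPS} for background.
For a quantity of interest $\phi\colon\U\to\bbR$ we put $\rho_\PP(\phi\circ\map):=\rho(\phi(\map(X)))$, where $X\sim\PP$.
The entropic value-at-risk of Ahmadi-Javid \cite{AJ} at level $\alpha\in(0,1)$ is
\[
 \EVaR_\alpha(V)=\sup\Big\{\E[ZV]\colon Z\ge0,\ \E[Z]=1,\ \E[Z\log Z]\le\log\tfrac1{1-\alpha}\Big\}.
\]

\begin{corollary}[Risk sensitivity in $1$-Wasserstein distance]\label{cor:risk}
Let the assumptions of Theorem~\ref{thm:main} hold, and let $\phi$ have Lipschitz constant $C_\phi$.
\begin{enumerate}
\item If $\rho(|V|)\le C_\rho\,\E[|V|^p]^{1/p}$ for all $V\in L^p$, then
\[
 |\rho_\PP(\phi\circ\map)-\rho_\QQ(\phi\circ\map)|\le C_\rho C_\phi(2C+2)^{1/p}\big(\KG\sqrt{2p}\;d_1(\PP,\QQ)\big)^\beta.
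\]
\item If $\rho=\EVaR_\alpha$ and the function $C_\map$ is constant, then
\[
 |\rho_\PP(\phi\circ\map)-\rho_\QQ(\phi\circ\map)|\le C_\phi C_\map\Big(\KG\sqrt{\log\tfrac2{1-\alpha}}\;d_1(\PP,\QQ)\Big)^\beta.
\]
\end{enumerate}
\end{corollary}

\begin{proof}
Assume $\PP\ne\QQ$ and let $(X,Y)\sim\pi^*$ as in Theorem~\ref{thm:Gauss}.
By coherence, the left-hand sides are at most $C_\phi\,\rho\big(d_\U(\map(X),\map(Y))\big)$.
So (i) follows from \eqref{eq:strong}.
For (ii), let $Z$ be admissible in the definition of $\EVaR_\alpha$.
The entropy inequality and \eqref{eq:psi2} give
\[
 \E[Z\xi^2]\le\E[Z\log Z]+\log\E[\e^{\xi^2}]\le\log\tfrac2{1-\alpha},
\]
and $\E[Z\xi^\beta]\le\E[Z\xi^2]^{\beta/2}$ by Jensen's inequality.
\end{proof}

\begin{remark}
Part (ii) has no analogue for arbitrary inputs, whatever finite order is used.
Take $\PP=\delta_0$ and $\QQ=(1-\varepsilon)\delta_0+\varepsilon\delta_1$, so that $d_p(\PP,\QQ)=\varepsilon^{1/p}$.
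For small $\varepsilon$, the density which raises the mass at $1$ to $\log(1-\alpha)/\log\varepsilon$ is admissible.
The two values of $\EVaR_\alpha$ therefore differ by at least this amount.
In particular, the entropic case of \cite[Corollary~4.15]{EPS} needs some restriction on the inputs.
\end{remark}

\paragraph{The elliptic problem \eqref{eq:BVP}}
In the setting of Corollary~\ref{cor:lognormal}(i), Corollary~\ref{cor:risk}(i) applies for every $p$.
It covers the average value-at-risk, the semideviations of all orders, and the spectral risk functionals whose spectrum lies in some $L^q$ with $q>1$.
For Lipschitz quantities of interest, all of these are Lipschitz continuous in $d_1(\PP,\QQ)$.

\section{Summary}\label{sec:summary}

On the Gaussian measures of a separable Banach space, all Wasserstein distances of finite order $p\ge1$ are equivalent, with constants that do not depend on the space.
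Consequently, the weakest of them controls every finite-order distance between the outputs of a locally H\"older forward map, under the integrability condition \eqref{eq:LlogL}.
The same holds for the usual risk functionals.
The underlying coupling theorem requires only that one marginal be log-concave.

We have not tried to optimize the absolute constants, and our proof gives a very large value of $\KG$.
We also leave open whether \eqref{eq:Kahane} can be refined to $d_q\le\mathrm{const}\cdot(d_1+\sqrt q\,\sigma)$, where $\sigma$ is the largest difference between the standard deviations of a linear functional of norm one under $\PP$ and under $\QQ$.

\appendix

\section{Proof of Theorem~\ref{thm:universal}}\label{app:universal}

We prove a series of lemmas and assemble them at the end of this appendix.
We first transport $\QQ$ to a measure $\PP'$ comparable with $\PP$, which needs no log-concavity.
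We then transport $\PP'$ to $\PP$ by splitting dual potentials according to the size of their gradient.

Until the final proof we assume that $\PP$ and $\QQ$ are concentrated on a closed ball $B$ of a normed space $(\bbR^n,\|\cdot\|)$, and that $\PP$ has a positive log-concave density $w$ on $B$.
All functions are defined on $B$, and $|\nabla f|$ denotes the \emph{dual} norm of the gradient.
We write $\Theta:=\Theta_{\PP,\QQ}$ and $x_\tau:=(1-\tau)x+\tau y$.

\begin{lemma}\label{lem:minimax}
Let $\Gamma$ be a nonempty, convex, weakly compact set of probability measures on $B\times B$, and let $a,b>0$.
Suppose that
\[
 \min_{\pi\in\Gamma}\E_\pi\Big[\sum_jc_j(R-as_j)_+\Big]\le b\sum_jc_j\Theta(s_j)
\]
for all finite families $c_j>0$, $s_j\ge0$.
Then some $\pi\in\Gamma$ satisfies $\E_\pi[(R-as)_+]\le b\,\Theta(s)$ for all $s\ge0$.
\end{lemma}

\begin{proof}
Fix $s_1,\dots,s_J$.
The vectors $\big(\E_\pi[(R-as_j)_+]-b\Theta(s_j)\big)_{j\le J}$, $\pi\in\Gamma$, form a compact convex set.
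If this set missed $(-\infty,0]^J$, a strictly separating functional would have nonnegative coefficients and would contradict the hypothesis.
So any finitely many of the constraints can be met, and compactness of $\Gamma$ finishes the proof.
\end{proof}

\begin{lemma}[Relaxed marginal]\label{lem:relax}
There are a probability measure $\PP'$ with $\frac12\PP\le\PP'\le\frac32\PP$ and a coupling $\pi_0\in\Pi(\PP',\QQ)$ such that
$\E_{\pi_0}[(R-s)_+]\le4\Theta(s)$ for all $s\ge0$.
\end{lemma}

\begin{proof}
Let $\mathcal M$ be the convex, weakly compact set of probability measures between $\frac12\PP$ and $\frac32\PP$.
We apply Lemma~\ref{lem:minimax} to $\Gamma=\bigcup_{\PP'\in\mathcal M}\Pi(\PP',\QQ)$.
Put $\Phi(r)=\sum_jc_j(r-s_j)_+$.
By Kantorovich duality and the minimax theorem,
\[
 \min_{\pi\in\Gamma}\E_\pi[\Phi(R)]=\sup_{\varphi,\psi}\ \min_{\PP'\in\mathcal M}\Big(\int\psi\dd\QQ-\int\varphi\dd\PP'\Big),
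\]
where $\varphi,\psi$ are continuous with $\psi(y)-\varphi(x)\le\Phi(\|x-y\|)$.
Fix such a pair.
After adding the same constant to both functions, $0$ is a $\PP$-median of $\varphi$.
There is then a function $h$ with $|h|\le1$, $\int h\dd\PP=0$ and $h\varphi=|\varphi|$.
The measure $\PP'=(1+h/2)\PP$ belongs to $\mathcal M$, and
\[
 \int\varphi\dd\PP'=\tfrac32\int\varphi_+\dd\PP-\tfrac12\int\varphi_-\dd\PP .
\]
For $\lambda>0$ let $\eta(\lambda):=\inf_{\pi\in\Pi(\PP,\QQ)}\pi(\Phi(R)>\lambda)$.
The constraint on $(\varphi,\psi)$ implies
\[
 \QQ(\psi>3\lambda)\le\PP(\varphi>2\lambda)+\eta(\lambda),\qquad
 \PP(\varphi<-2\lambda)\le\QQ(\psi<-\lambda)+\eta(\lambda).
\]
Add three times the first inequality to the second and integrate over $\lambda$.
With the substitution $\lambda=\Phi(r)$ we get
\[
 \int\psi\dd\QQ-\int\varphi\dd\PP'\le4\int_0^\infty\eta(\lambda)\dd\lambda
 =4\sum_jc_j\int_{s_j}^\infty\inf_{\pi\in\Pi(\PP,\QQ)}\pi(R>r)\dd r\le4\sum_jc_j\Theta(s_j).\qedhere
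\]
\end{proof}

From now on $\PP'$ denotes the measure provided by Lemma~\ref{lem:relax}.
Gluing $\pi_0$ along $\QQ$ with a minimizer in \eqref{eq:Theta} shows that
\begin{equation}\label{eq:five}
 \Theta_{\PP,\PP'}(2s)\le5\,\Theta(s),\qquad s\ge0.
\end{equation}

Log-concavity enters only through the next lemma.
It is a known form of displacement convexity (McCann \cite{McCann}; for general convex costs cf.\ Agueh \cite{Agueh}), and we include the standard proof.

\begin{lemma}[Bounded interpolation]\label{lem:interp}
Let $\mu_0,\mu_1\le\kappa\PP$ be nonnegative measures of equal mass, and let $c\colon\bbR^n\to\bbR$ be convex.
There is a coupling $\pi$ of $\mu_0$ and $\mu_1$, optimal for the cost $c(x-y)$, such that $(x_\tau)_*\pi\le\kappa\PP$ for all $\tau\in[0,1]$.
For every Lipschitz function $f$ it satisfies
\begin{equation}\label{eq:segment}
 |f(x)-f(y)|\le\|x-y\|\int_0^1|\nabla f|(x_\tau)\dd\tau\qquad\pi\text{-almost everywhere}.
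\end{equation}
\end{lemma}

\begin{proof}
The cost $c$ is a locally uniform limit of smooth, uniformly convex functions.
Optimality and the bound by $\kappa\PP$ pass to weak limits of the corresponding couplings.
So we may assume that $c$ is smooth and uniformly convex.

Let $\pi$ be optimal.
By duality there is a continuous $\psi$ such that $\varphi(x):=\min_{y\in B}(c(x-y)-\psi(y))$ satisfies $\varphi(x)+\psi(y)=c(x-y)$ on the support of $\pi$.
The function $\varphi$ is semiconcave.
By Alexandrov's theorem, at almost every interior point $x$ it has a second-order expansion, and $D^2\varphi(x)$ is the approximate derivative of $\nabla\varphi$.
If $(x,y)$ lies in the support of $\pi$ for such an $x$, then
\[
 \nabla\varphi(x)=\nabla c(x-y),\qquad D^2\varphi(x)\le H:=D^2c(x-y).
\]
Hence $\pi$ is induced by the map $T(x)=x-(\nabla c)^{-1}(\nabla\varphi(x))$.
Its approximate derivative $DT=H^{-1}(H-D^2\varphi)$ is diagonalizable with nonnegative eigenvalues.
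For $T_\tau:=(1-\tau)\,\mathrm{id}+\tau T$ and $0<\tau<1$, the inequality of arithmetic and geometric means gives $\det DT_\tau\ge(\det DT)^\tau$.

Exchanging the roles of $\mu_0$ and $\mu_1$ shows that $T$ is injective on a set of full $\mu_0$-measure.
The same is true of $T_\tau$.
Indeed, let $(x,y)$ and $(x',y')$ lie in the support of $\pi$ and have the same point $x_\tau$, and put $z=x-y$, $z'=x'-y'$.
Then $x-y'=\tau z+(1-\tau)z'$ and $x'-y=\tau z'+(1-\tau)z$.
The optimality condition $c(z)+c(z')\le c(x-y')+c(x'-y)$ and strict convexity force $z=z'$, and so $x=x'$.

Let $\varrho_0,\varrho_1$ be the Lebesgue densities of $\mu_0,\mu_1$.
The change of variables formula for injective, approximately differentiable maps \cite[Lemma~5.5.3]{AGS} gives $\det DT>0$ and $\varrho_0=\varrho_1(T)\det DT$, $\mu_0$-almost everywhere.
By the same formula, $(T_\tau)_*\mu_0$ has a density $\varrho_\tau$ with
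\[
 \varrho_\tau(T_\tau(x))=\frac{\varrho_0(x)}{\det DT_\tau(x)}
 \le\varrho_0(x)^{1-\tau}\varrho_1(T(x))^\tau
 \le\kappa\,w(x)^{1-\tau}w(T(x))^\tau\le\kappa\,w(T_\tau(x)).
\]
This proves the first claim.
For any coupling with this property, the theorems of Rademacher and Fubini show that, for $\pi$-almost every $(x,y)$, the function $f$ is differentiable at $x_\tau$ for almost every $\tau$.
This gives \eqref{eq:segment}.
\end{proof}

For a Lipschitz function $f$ and $\lambda\ge0$ we set
\[
 F_f(\lambda):=\PP(|\nabla f|>\lambda),\qquad
 G_f(\lambda):=\int(|\nabla f|-\lambda)_+\dd\PP=\int_\lambda^\infty F_f(r)\dd r .
\]

\begin{lemma}[Lipschitz truncation]\label{lem:trunc}
For every Lipschitz $f$ and every $\lambda\ge0$ there is a $2\lambda$-Lipschitz function $f_\lambda$ with
\[
 \int|\nabla(f-f_\lambda)|\dd\PP\le7\,G_f(\lambda).
\]
\end{lemma}

\begin{proof}
For $\lambda=0$ take $f_0=0$.
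For $\lambda>0$ let $f_\lambda$ minimize $\int|f-g|\dd\PP$ among all $2\lambda$-Lipschitz functions $g$.
A minimizer exists by the Arzel\`a--Ascoli theorem, and we may assume that the minimum $\delta$ is positive.
Separate the convex set of $2\lambda$-Lipschitz functions from the open $L^1(\PP)$-ball of radius $\delta$ around $f$.
This yields a function $h$ with $|h|\le1$ and
\[
 \int hg\dd\PP\le\int hf\dd\PP-\delta\qquad\text{for all $2\lambda$-Lipschitz }g.
\]
Constant functions $g$ show that $\int h\dd\PP=0$.
The choice $g=f_\lambda$ shows that $h(f-f_\lambda)=|f-f_\lambda|$ almost everywhere, and that $f_\lambda$ maximizes the left-hand side.

Let $\theta$ be the common mass of $h_+\PP$ and $h_-\PP$.
Couple these two measures by Lemma~\ref{lem:interp}, with $c=\|\cdot\|$ and $\kappa=1$.
By Kantorovich--Rubinstein duality, $f_\lambda(x)-f_\lambda(y)=2\lambda\|x-y\|$ for $\pi$-almost every $(x,y)$.
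Almost every pair also satisfies $h(x)>0>h(y)$, so that $x\ne y$, $f(x)\ge f_\lambda(x)$ and $f(y)\le f_\lambda(y)$.
Hence \eqref{eq:segment} implies $\int_0^1|\nabla f|(x_\tau)\dd\tau\ge2\lambda$, and therefore
\[
 \lambda\theta\le\int_0^1\!\!\int\big(|\nabla f|(x_\tau)-\lambda\big)_+\dd\pi\dd\tau\le G_f(\lambda).
\]
It follows that $\PP(f\ne f_\lambda)\le\int|h|\dd\PP=2\theta\le2G_f(\lambda)/\lambda$.
The gradient of $f-f_\lambda$ vanishes almost everywhere on $\{f=f_\lambda\}$.
Elsewhere its norm is at most $(|\nabla f|-\lambda)_++3\lambda$, and integration gives the claim.
\end{proof}

Define
\[
 k(t):=\inf_{s\ge0}\big(st+\Theta(s)\big),\qquad t\ge0 .
\]
This function is concave and nondecreasing, and $k(0)=0$ because $B$ is bounded.
The levels in the next proof are chosen as in the theory of $K$-divisibility \cite{BK,Cwikel}.

\begin{lemma}[Summation over scales]\label{lem:sum}
Every Lipschitz function $f$ satisfies
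\[
 \int f\dd(\PP'-\PP)\le630\int_0^\infty k\big(F_f(\lambda)\big)\dd\lambda .
\]
\end{lemma}

\begin{proof}
Suppose first that $g$ is $b$-Lipschitz with $\int|\nabla g|\dd\PP\le bt$.
Couple $\PP$ and $\PP'$ by Lemma~\ref{lem:interp}, with $c=(\|\cdot\|-2s)_+$ and $\kappa=\frac32$.
By \eqref{eq:segment},
\[
 g(y)-g(x)\le2s\int_0^1|\nabla g|(x_\tau)\dd\tau+b\,(\|x-y\|-2s)_+ .
\]
By \eqref{eq:five}, the right-hand side has integral at most $3sbt+5b\Theta(s)$.
Taking the infimum over $s$ gives
\begin{equation}\label{eq:onescale}
 \int g\dd(\PP'-\PP)\le5b\,k(t).
\end{equation}

Now let $f$ be nonconstant, and write $F=F_f$ and $G=G_f$.
Put $\lambda_0=0$, and let $\lambda_{j+1}$ be the smallest $\lambda\ge2\lambda_j$ with $G(\lambda)\le G(\lambda_j)/2$.
Since $\lambda_1>0$ and $f$ is Lipschitz, there is a first index $J$ with $G(\lambda_J)=0$.
Up to an additive constant, $f$ is the sum of the functions $g_j:=f_{\lambda_{j+1}}-f_{\lambda_j}$, $0\le j<J$, from Lemma~\ref{lem:trunc}.
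Each $g_j$ is $3\lambda_{j+1}$-Lipschitz and satisfies $\int|\nabla g_j|\dd\PP\le\frac{21}2G(\lambda_j)$.
We apply \eqref{eq:onescale} with $b=\frac{21}2\lambda_{j+1}$ and $t=t_j:=G(\lambda_j)/\lambda_{j+1}$ to obtain
\begin{equation}\label{eq:pieces}
 \int f\dd(\PP'-\PP)\le\frac{105}2\sum_{j<J}\lambda_{j+1}k(t_j).
\end{equation}

We claim that
\begin{equation}\label{eq:claim}
 \lambda_{j+1}k(t_j)\le4\int_{\lambda_{j+1}/4}^{\lambda_{j+2}}k(F(\lambda))\dd\lambda .
\end{equation}
If $F(\lambda_{j+1}/2)\ge t_j$, it is enough to integrate over $[\lambda_{j+1}/4,\lambda_{j+1}/2]$.
Otherwise $F<t_j$ on $[\lambda_{j+1}/2,\infty)$, and there concavity gives $k(F)\ge F\,k(t_j)/t_j$.
By construction, either $\lambda_{j+1}=2\lambda_j$ or $G(\lambda_{j+1})=G(\lambda_j)/2$.
In both cases $G(\lambda_{j+1}/2)\ge G(\lambda_j)/2$, while $G(\lambda_{j+2})\le G(\lambda_j)/4$.
Hence
\[
 \int_{\lambda_{j+1}/2}^{\lambda_{j+2}}F(\lambda)\dd\lambda\ge\frac{G(\lambda_j)}4=\frac{t_j\lambda_{j+1}}4,
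\]
and \eqref{eq:claim} follows.
With $\lambda_{-1}:=0$, the interval of integration in \eqref{eq:claim} is contained in $[\lambda_{j-1},\lambda_{j+2}]$.
So almost every $\lambda$ is counted at most three times, and \eqref{eq:pieces} yields the assertion.
\end{proof}

\begin{lemma}[Correction of the marginal]\label{lem:correct}
There is $\pi_1\in\Pi(\PP,\PP')$ with $\E_{\pi_1}[(R-1260s)_+]\le630\,\Theta(s)$ for all $s\ge0$.
\end{lemma}

\begin{proof}
We verify the hypothesis of Lemma~\ref{lem:minimax} for $\Gamma=\Pi(\PP,\PP')$, $a=1260$ and $b=630$.
Given $c_j$ and $s_j$, let $\Lambda=\sum_jc_j$.
Let $s(\cdot)$ be a nondecreasing step function on $[0,\Lambda]$ whose steps have heights $s_j$ and lengths $c_j$.
The function
\[
 \Psi(t,r):=\int_0^\Lambda\big(r-a\,t\,s(\lambda)\big)_+\dd\lambda
\]
is Lipschitz, subadditive and positively homogeneous in $(t,r)$, and nondecreasing in $r$.
By duality it suffices to prove
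\begin{equation}\label{eq:goal}
 \int\psi\dd\PP'-\int\varphi\dd\PP\le630\int_0^\Lambda\Theta(s(\lambda))\dd\lambda
\end{equation}
for continuous $\varphi,\psi$ with $\psi(y)-\varphi(x)\le\Psi(1,\|x-y\|)$.

Set $u_t(y):=\min_{x\in B}\big(\varphi(x)+\Psi(t,\|x-y\|)\big)$.
This function is Lipschitz in $(t,y)$ and satisfies $|\nabla u_t|\le\Lambda$, $u_0\le\varphi$ and $u_1\ge\psi$.
Subadditivity gives $u_{t+\varepsilon}(y+\varepsilon v)\le u_t(y)+\varepsilon\Psi(1,\|v\|)$.
At interior points of differentiability we therefore have $\partial_tu_t+\nabla u_t\cdot v\le\Psi(1,\|v\|)$ for all $v\in\bbR^n$.
Choosing $v$ with $\|v\|=a\,s(|\nabla u_t|)$ and $\nabla u_t\cdot v=|\nabla u_t|\,\|v\|$ leads to
\[
 \partial_tu_t\le-a\int_0^{|\nabla u_t|}s(\lambda)\dd\lambda\qquad\text{almost everywhere}.
\]
The measures $\PP_t:=(1-t)\PP+t\PP'$ are absolutely continuous and satisfy $\PP_t\ge\frac12\PP$.
By Lemma~\ref{lem:sum} and the definition of $k$, for almost every $t\in[0,1]$,
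\begin{align*}
 \frac{\mathrm d}{\mathrm dt}\int u_t\dd\PP_t
 &=\int u_t\dd(\PP'-\PP)+\int\partial_tu_t\dd\PP_t\\
 &\le630\int_0^\Lambda\Big(s(\lambda)F_{u_t}(\lambda)+\Theta(s(\lambda))\Big)\dd\lambda-\frac a2\int_0^\Lambda s(\lambda)F_{u_t}(\lambda)\dd\lambda .
\end{align*}
The terms containing $F_{u_t}$ cancel, and integration over $t$ gives \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Every admissible $\Phi$ can be written as $\Phi(r)=\Phi(0)+\int_{[0,\infty)}(r-s)_+\,\nu(\mathrm ds)$ with a nonnegative measure $\nu$.
It is therefore enough to find $\pi^*\in\Pi(\PP,\QQ)$ with
\begin{equation}\label{eq:final}
 \E_{\pi^*}\big[(R/K-s)_+\big]\le\Theta_{\PP,\QQ}(s)\qquad\text{for all }s\ge0.
\end{equation}
In the finite-dimensional setting above, glue $\pi_1$ and $\pi_0$ along $\PP'$.
The resulting coupling satisfies $\E[(R-1261s)_+]\le634\,\Theta(s)$, which implies \eqref{eq:final}.

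In general, the Banach--Mazur theorem allows us to regard $\X$ as a closed subspace of $C[0,1]$.
This does not change $\Pi(\PP,\QQ)$.
Let $A_n$ denote piecewise linear interpolation at $n$ equidistant nodes.
By dominated convergence, $(A_n)_*\PP\to\PP$ and $(A_n)_*\QQ\to\QQ$ in $d_1$.
Within the range of $A_n$, convolve $(A_n)_*\PP$ with a nondegenerate centered Gaussian measure of small covariance.
By Pr\'ekopa's theorem the result has a positive log-concave density.
Then condition this measure and $(A_n)_*\QQ$ on a large ball.

In this way we obtain pairs $(\PP_n,\QQ_n)$ of the type already treated, with $\varepsilon_n:=d_1(\PP_n,\PP)+d_1(\QQ_n,\QQ)\to0$.
Gluing shows that $\Theta_{\PP_n,\QQ_n}\le\Theta_{\PP,\QQ}+\varepsilon_n$.
The couplings $\pi_n^*$ which satisfy \eqref{eq:final} for these pairs are tight, because their marginals converge.
Any weak limit point belongs to $\Pi(\PP,\QQ)$ and satisfies \eqref{eq:final} by lower semicontinuity.
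\end{proof}

\section{Suboptimality of Jointly Gaussian Couplings}\label{app:joint}

The following result explains why Theorem~\ref{thm:Gauss} does not reduce to moment estimates for a Gaussian difference $X-Y$.
Every finite-dimensional normed space embeds isometrically into $C(\overline D)$, so the example occurs among the inputs of \eqref{eq:BVP}.

\begin{proposition}\label{prop:joint}
There is an absolute constant $c>0$ with the following property.
For every $k\in\mathbb N$ there are centered Gaussian measures $\PP\neq\QQ$ on a finite-dimensional normed space such that $\E_\pi[R]\ge c\sqrt k\,d_1(\PP,\QQ)$ for every jointly Gaussian $\pi\in\Pi(\PP,\QQ)$.
\end{proposition}

\begin{proof}
An even integer $N$ and a number $M>1$ will be chosen large.
For $t\in[0,1]$ let $\mu_t$ be the centered Gaussian measure on $\ell_1^k$ whose coordinates are independent with standard deviations $\sigma_i=M^{k-i}+t$.
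Put $\PP=\mu_0^{\otimes N}$ and $\QQ=\mu_1^{\otimes N}$ on $\bbR^{N\times k}$, with the norm $\max_n\sum_i|x_{n,i}|$.

We first bound $d_1(\PP,\QQ)$ from above.
Choose a smooth function $\chi\colon\bbR\to[0,2^{1/k}]$ with standard Gaussian mean $1$, supported in some interval $[-b,b]$.
Let $\zeta$ be the bounded solution of Stein's equation $z\zeta(z)-\zeta'(z)=1-\chi(z)$.
In the variables $z_i=x_i/\sigma_i$ define
\[
 \chi_{>j}:=\prod_{l>j}\chi(z_l),\qquad
 v_j:=\chi_{>j}\Big(z_j+\zeta(z_j)\sum_{i<j}\frac{\sigma_j}{\sigma_i}(z_i^2-1)\Big).
\]
The telescoping identity $\sum_{j>i}(1-\chi(z_j))\chi_{>j}=1-\chi_{>i}$ gives
\[
 \sum_j\frac{z_jv_j-\partial_{z_j}v_j}{\sigma_j}=\sum_i\frac{z_i^2-1}{\sigma_i},
\]
which is the continuity equation $\partial_t\mu_t+\operatorname{div}(v\mu_t)=0$.
By the superposition principle \cite[Theorem~8.2.1]{AGS}, the $\mu_t$ are the marginals of a random integral curve of $v$.
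Hence $d_p(\mu_0,\mu_1)\le\sup_t\E_{\mu_t}[\|v\|_1^p]^{1/p}$.

At most one index $j$ satisfies both $\chi_{>j}\ne0$ and $|z_j|>b$.
Thus $\sum_j\chi_{>j}|z_j|\le2(\max_j|z_j|+kb)$, and the $L^p$-norm of this sum is at most $2(k^{1/p}\sqrt p+kb)$.
The remaining part of $v$ is small for large $M$, because $\sigma_j/\sigma_i\le2/M$ for $i<j$.
Take $p=\log N$, and choose first $N$ and then $M$ so large that $d_p(\mu_0,\mu_1)\le3\sqrt p$.
The product coupling then gives
\[
 d_1(\PP,\QQ)\le N^{1/p}d_p(\mu_0,\mu_1)\le3\e\sqrt{\log N}.
\]

Now let $(X,Y)$ be a jointly Gaussian coupling and put $\Delta=Y-X$.
For each $i$ and each $\alpha\in\bbR^N$, the reverse triangle inequality gives $\|\sum_n\alpha_n\Delta_{n,i}\|_{L^2}\ge\|\alpha\|_2$.
Let $V\subset L^2$ be a subspace of dimension at most $N/2$.
The vectors $\alpha$ with $\sum_n\alpha_n\Delta_{n,i}\perp V$ form a subspace of dimension at least $N/2$.
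Computing a Hilbert--Schmidt norm, we obtain $\sum_n\operatorname{dist}(\Delta_{n,i},V)^2\ge N/2$ for every $i$.
Averaging over $n$ and over signs yields a variable $W=\sum_i\pm\Delta_{n,i}$ with $\operatorname{dist}(W,V)^2\ge k/2$.

Repeat this with $V$ the span of the variables already chosen.
We find $N/2$ centered, jointly Gaussian variables, each bounded by $\|\Delta\|$, at mutual $L^2$-distances at least $\sqrt{k/2}$.
Sudakov's minoration \cite[Theorem~3.18]{LT} gives $\E\|\Delta\|\ge c'\sqrt{k\log(N/2)}$ with an absolute constant $c'>0$, which proves the claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agueh} M.~Agueh, \emph{Existence of solutions to degenerate parabolic equations via the Monge--Kantorovich theory}, Adv. Differential Equations, 10 (2005), pp.~309--360.

\bibitem{AJ} A.~Ahmadi-Javid, \emph{Entropic value-at-risk: A new coherent risk measure}, J. Optim. Theory Appl., 155 (2012), pp.~1105--1123.

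\bibitem{ABT} L.~Ambrosio, E.~Bru\`e, and D.~Trevisan, \emph{Lusin-type approximation of Sobolev by Lipschitz functions, in Gaussian and $RCD(K,\infty)$ spaces}, arXiv:1712.06315.

\bibitem{AGS} L.~Ambrosio, N.~Gigli, and G.~Savar\'e, \emph{Gradient Flows in Metric Spaces and in the Space of Probability Measures}, 2nd ed., Birkh\"auser, Basel, 2008.

\bibitem{BLM} S.~Boucheron, G.~Lugosi, and P.~Massart, \emph{Concentration Inequalities}, Oxford University Press, Oxford, 2013.

\bibitem{BK} Yu.~A. Brudnyi and N.~Ya. Krugljak, \emph{Interpolation Functors and Interpolation Spaces, Vol.~I}, North-Holland, Amsterdam, 1991.

\bibitem{Cwikel} M.~Cwikel, \emph{$K$-divisibility of the $K$-functional and Calder\'on couples}, Ark. Mat., 22 (1984), pp.~39--62.

\bibitem{EPS} O.~G. Ernst, A.~Pichler, and B.~Sprungk, \emph{Wasserstein sensitivity of risk and uncertainty propagation}, arXiv:2003.03129.

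\bibitem{Fernique} X.~Fernique, \emph{Int\'egrabilit\'e des vecteurs gaussiens}, C. R. Acad. Sci. Paris S\'er. A, 270 (1970), pp.~1698--1699.

\bibitem{Gelbrich} M.~Gelbrich, \emph{On a formula for the $L^2$ Wasserstein metric between measures on Euclidean and Hilbert spaces}, Math. Nachr., 147 (1990), pp.~185--203.

\bibitem{HMR} T.~Helin, Y.~Marzouk, and J.~R. Rojo-Garcia, \emph{Bayesian optimal experimental design with Wasserstein information criteria}, arXiv:2504.10092.

\bibitem{Kuwada} K.~Kuwada, \emph{Duality on gradient estimates and Wasserstein controls}, J. Funct. Anal., 258 (2010), pp.~3758--3774.

\bibitem{LT} M.~Ledoux and M.~Talagrand, \emph{Probability in Banach Spaces}, Springer, Berlin, 1991.

\bibitem{Loeper} G.~Loeper, \emph{Uniqueness of the solution to the Vlasov--Poisson system with bounded density}, J. Math. Pures Appl., 86 (2006), pp.~68--79.

\bibitem{McCann} R.~J. McCann, \emph{A convexity principle for interacting gases}, Adv. Math., 128 (1997), pp.~153--179.

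\bibitem{Peyre} R.~Peyre, \emph{Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance}, ESAIM Control Optim. Calc. Var., 24 (2018), pp.~1489--1501.

\bibitem{Shap} A.~Shaposhnikov, \emph{A note on Lusin-type approximation of Sobolev functions on Gaussian spaces}, arXiv:1908.10183.

\bibitem{Villani} C.~Villani, \emph{Optimal Transport, Old and New}, Springer, Berlin, 2009.

\end{thebibliography}

\end{document}
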